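\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\Hn{{\mathbb H}^n}
\newcommand\eps{\varepsilon}
\newcommand\sys{\operatorname{sys}}
\newcommand\Mt{\widetilde M}
\newcommand\xt{\tilde x}
\newcommand\yt{\tilde y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Location of spikes for the subcritical NLS equation\\ on hyperbolic and locally homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed Riemannian manifold, least energy solutions of
$-\eps^2\Delta u+u=u^{p-1}$ concentrate where the scalar curvature is largest.
On a locally homogeneous manifold, neither this criterion nor any other local one
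can locate the spike. We prove that in this case it converges to a shortest
noncontractible closed geodesic. On a hyperbolic manifold we also locate it along
the geodesic: it converges to one of finitely many points, those where the next
shortest loop has least length. Every point satisfying a local version of these two
conditions carries a solution as well, and an orbitally stable state of every large
mass when $p$ is $L^2$-subcritical. These solutions are minimizers under an
additional constraint on the position of the maximum, which is shown to be inactive
by a comparison with two covering spaces.
\end{abstract}

\section{Introduction}

Given a closed connected Riemannian manifold $M$ of dimension $n\ge2$ and an exponent
$p\in(2,2^*)$, where $2^*=2n/(n-2)$ and $2^*=\infty$ if $n=2$, the positive solutions of
\begin{equation}\label{eq}
-\eps^2\Delta u+u=u^{p-1}\qquad\text{on $M$}
\end{equation}
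are, up to a factor, the positive critical points of the quotient
\begin{equation}\label{quot}
R(u,M)=\frac{\int_M(\eps^2|\nabla u|^2+u^2)\,d\nu}{\left(\int_M|u|^p\,d\nu\right)^{2/p}},
\qquad d\nu=\eps^{-n}\,d\mathrm{vol}.
\end{equation}
Those that minimize $R$ are called \emph{least energy solutions}. For small $\eps$
they consist of a single spike of width $\eps$, and the basic question, which goes back
to Ni and Takagi \cite{NT} in the case of Euclidean domains, is where the spike is located.

Byeon and Park \cite{BP} proved that it approaches a maximum point of the scalar
curvature. Other solutions concentrate at stable critical points of the scalar curvature
\cite{MP,DMP} and, when the latter is constant, at points singled out by curvature
invariants of higher order \cite{RR}. Topological methods give multiple solutions on
every manifold \cite{BBM,Pe}, but do not locate them.

These results leave the question open when $M$ is \emph{locally homogeneous}, that is,
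when its universal cover $\Mt$ has a transitive isometry group. This class contains all
flat and hyperbolic manifolds and all locally symmetric spaces. Here every curvature
invariant is constant, so no term of an expansion in powers of $\eps$ distinguishes one
point from another. Yet a closed hyperbolic manifold has only finitely many
isometries, and the position of the spike is not a matter of symmetry.

In this paper we determine that position. Let $\ell(x)$ be the length of the shortest
noncontractible loop based at $x\in M$, and let $\sys(M)=\min_M\ell$. The minimum points
of $\ell$ are the points of the shortest noncontractible closed geodesics, which we call
\emph{systoles}. Write $S_\eps(M)$ for the infimum of \eqref{quot}. We will prove
(Theorem~\ref{teo1}) that, if $M$ is locally homogeneous and not simply connected, then
\[
\lim_{\eps\to0}\eps\log\bigl(S_\eps(\Mt)-S_\eps(M)\bigr)=-\sys(M),
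\]
and least energy solutions concentrate on the systoles.

This still leaves a whole curve of possible positions. For a closed geodesic $\gamma$
of a hyperbolic manifold, let $\ell_\gamma(t)$ be the length of the shortest loop based at
$\gamma(t)$ that is not homotopic, with fixed base point, to a power of $\gamma$.
We show (Theorem~\ref{teo2}) that the spike converges to a point of a systole $\gamma$ where
$\ell_\gamma$ is least, and that there are only finitely many such points. More generally,
we call $x_0$ a \emph{pinning point} if every shortest noncontractible loop based at
$x_0$ is a (smooth) closed geodesic $\gamma$, with $\gamma(0)=x_0$ say, and $t=0$ is a local minimum
point of $\ell_\gamma$. Every pinning point is the limit of a family of
spikes that locally minimize $R$. If $p<2+4/n$, it also carries an orbitally stable
standing wave of every large mass (Corollary~\ref{cor}).

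Our strategy comes from the work of Adami, Serra and Tilli \cite{AST} on metric graphs.
They minimize the energy among functions whose maximum lies on a prescribed edge, and
then show that this constraint is inactive. In the same spirit we minimize $R$ among
functions whose local $L^p$ mass is largest at some point of a prescribed compact set,
and the existence proof (Theorem~\ref{exist}) follows theirs. In \cite{AST} the maximum
is kept away from the boundary of the constraint by counting preimages near a vertex.
On a locally homogeneous manifold there is no such local barrier, and we use the preimages
under a covering map instead. A spike on $M$ can be cut off and lifted to a cover
(Lemma~\ref{lower}). Conversely, a spike on a cover can be pushed down to $M$ by taking its
largest value on each fibre (Lemma~\ref{upper}). The cost of the first operation and the
gain of the second have the same exponential order.

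Comparison with $\Mt$ confines the spike to a closed geodesic $\gamma$. The energy
differences along $\gamma$ are in general exponentially smaller than the error of that
comparison, so we compare again, this time with the cover whose fundamental group is generated
by $\gamma$. No uniqueness or nondegeneracy of the limit profiles is needed.

Exponentially small terms are known to govern the Dirichlet problem in Euclidean domains,
by the work of Ni and Wei \cite{NW} (see also \cite{dPF}), and the choice of the edge on
a metric graph \cite{BMP}. Pushing a test function down from a cover is the idea behind
Aubin's lemma on Yamabe constants \cite{Au}, and our decay estimate is Agmon's \cite{Ag}.
We are not aware of any earlier result that locates spikes on a closed hyperbolic manifold.

We do not prove that all locally minimizing spikes converge to pinning points, nor that
the solution near a pinning point is unique. Moreover, the second selection, along the geodesic,
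is carried out for hyperbolic manifolds only.

The paper is organized as follows. Section 2 contains two estimates that hold uniformly
on all covers of $M$. In Section 3 we solve the constrained problem and prove the two
comparison lemmas; up to that point $M$ is an arbitrary closed manifold. Section 4
contains the main theorems, and Section 5 some examples.

\section{Some preliminary tools}

By a \emph{cover} we mean a connected Riemannian covering space of $M$, possibly $M$
itself. In all covers, the balls of radius smaller than a fixed $r_0>0$ are isometric to balls of $M$.
Hence local Sobolev and elliptic estimates hold with uniform constants. Throughout,
$\eps$ is small, and all constants and all terms $o(1)$ as $\eps\to0$ are independent of the cover.

On a cover $Y$ the norms $\|\cdot\|_p$ refer to $d\nu$, and we set
\[
Q(u,A)=\int_A(\eps^2|\nabla u|^2+u^2)\,d\nu,\qquad
R(u,Y)=\frac{Q(u,Y)}{\|u\|_p^2},\qquad
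S_\eps(Y)=\inf_{H^1(Y)\setminus\{0\}}R(\cdot,Y).
\]
We write $Q(u)$ and $R(u)$ when the domain is clear. The corresponding infimum
on $\R^n$ does not depend on $\eps$ and is denoted by $S_0>0$.
If $\chi_j$ are Lipschitz functions with $\sum\chi_j^2=1$, then
\begin{equation}\label{ims}
\sum_jQ(\chi_ju)=Q(u)+\eps^2\int_Y\sum_j|\nabla\chi_j|^2u^2\,d\nu,
\qquad
\|u\|_p^2\le\sum_j\|\chi_ju\|_p^2 .
\end{equation}
The first formula is a direct computation, and the second is the triangle inequality in $L^{p/2}$.

\begin{lemma}\label{level}
$S_\eps(Y)=S_0+o(1)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Balls of radius $\sqrt\eps$ are $(1+o(1))$-bi-Lipschitz to Euclidean balls. Transplanting
compactly supported test functions gives $S_\eps(Y)\le S_0+o(1)$. Conversely, take $\chi_j$
supported in such balls, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C/\eps$. Then
$Q(\chi_ju)\ge(S_0-o(1))\|\chi_ju\|_p^2$, and \eqref{ims} gives
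$(1+C\eps)Q(u)\ge(S_0-o(1))\|u\|_p^2$.
\end{proof}

Functions in $H^1(Y)$ need not be bounded, so in place of their maximum we use that of
\[
m_u(x)=\int_{B(x,\eps)}|u|^p\,d\nu .
\]
This function is continuous and vanishes at infinity. We say that $u\not\equiv0$ is
\emph{centred} at $x$ if $m_u(x)=\max_Y m_u$. Cover $Y$ by balls $B(x_j,\eps)$ with bounded
overlap and add up the Sobolev inequalities $m_u(x_j)^{2/p}\le CQ(u,B(x_j,\eps))$. This gives
$\|u\|_p^p\le C(\max m_u)^{1-2/p}Q(u)$. Hence there is $a_0\in(0,1/2)$ such that
\begin{equation}\label{nonv}
\|u\|_p=1,\quad Q(u)\le2S_0\qquad\Longrightarrow\qquad\max_Ym_u\ge a_0 .
\end{equation}

\begin{lemma}\label{conc}
For every $\eta\in(0,a_0)$ there are $\rho,\tau>0$ with the following property, for all small $\eps$.
If $u\in H^1(Y)$ is centred at $x$, $\|u\|_p=1$ and $Q(u)\le S_0+\tau$, then
\[
\int_{Y\setminus B(x,\rho\eps)}|u|^p\,d\nu\le\eta .
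\]
In particular $m_u\le\eta<a_0\le m_u(x)$ outside $B(x,(\rho+1)\eps)$.
\end{lemma}

\begin{proof}
Let $\tau\le S_0$ and let $K$ be a large integer. For some $j\in\{1,\dots,K\}$, the integral of
$u^2+|u|^p$ over $B(x,(j+1)\eps)\setminus B(x,j\eps)$ is at most $C/K$. Let $a$ and $b$ be the
integrals of $|u|^p$ over $B(x,j\eps)$ and over $Y\setminus B(x,(j+1)\eps)$. Then
$a\ge a_0$ and $1-C/K\le a+b\le1$. Apply \eqref{ims} with two functions $\chi_1,\chi_2$, equal to $1$ on
these two sets respectively, and with $\eps|\nabla\chi_i|\le2$. We obtain
\[
S_\eps(Y)\bigl(a^{2/p}+b^{2/p}\bigr)\le S_0+\tau+C/K .
\]
If $b>\eta$, strict concavity gives $a^{2/p}+b^{2/p}\ge(a+b)^{2/p}+c$, where $c>0$ depends only on
$a_0,\eta,p$. By Lemma~\ref{level} this is impossible when $K$ is large and $\tau,\eps$ are
small. So $b\le\eta$, and we take $\rho=K+1$.
\end{proof}

We will apply this lemma to solutions. Suppose that, in addition to its assumptions,
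$u\ge0$ solves $-\eps^2\Delta u+u=Q(u)u^{p-1}$ on $Y$. Since $p<2^*$, the usual
bootstrap on balls of radius $\eps$ shows that $u$ is of class $C^2$ and $u\le C$. Thus $u$
solves a linear equation with bounded coefficients. The local maximum principle and
the Harnack inequality \cite[Chapter 8]{GT} then give
\begin{equation}\label{reg}
u(y)\le C\,m_u(y)^{1/p}\quad\forall y\in Y,\qquad\qquad
u\ge c_\rho>0\quad\text{on $B(x,\rho\eps)$},
\end{equation}
the latter for every fixed $\rho$. Hence $u$ is positive and vanishes at infinity.
Moreover, it is as small as we wish outside $B(x,\rho\eps)$ if $\rho$ is large and $\tau,\eps$ are small.
Since $\max u\ge c>0$ by \eqref{nonv}, all its maximum points lie within $O(\eps)$ of $x$.

\section{Minimization with a prescribed centre}

For a compact set $D\subset Y$ we consider the class
\[
V(D)=\{u\in H^1(Y)\setminus\{0\}:\ u\text{ is centred at some point of }D\}
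\]
and the problem
\begin{equation}\label{minp}
\sigma_\eps(D)=\inf_{u\in V(D)}R(u,Y).
\end{equation}
Replacing $u$ with $|u|$ changes neither $R$ nor the centres, so we always take minimizers
nonnegative and normalized by $\|u\|_p=1$.

\begin{theorem}\label{exist}
There is $\tau_0>0$ such that, for all small $\eps$, the infimum in \eqref{minp}
is attained whenever $\sigma_\eps(D)\le S_0+\tau_0$.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma_\eps(D)$ and take $\tau_0<S_0$. Let $u_k$ be a normalized minimizing
sequence, centred at $x_k\in D$. We may assume that $x_k\to x$ and that $u_k\to u$ weakly in $H^1$,
strongly in $L^p_{\rm loc}$ and almost everywhere. Then $m_{u_k}\to m_u$ locally uniformly. So $u$
is centred at $x$, and $a:=\|u\|_p^p\ge a_0$ by \eqref{nonv}. By the Brezis--Lieb lemma \cite{BL},
$\|u_k-u\|_p^p\to1-a$, whence
\[
\sigma=Q(u)+\lim_kQ(u_k-u)\ge\sigma a^{2/p}+S_\eps(Y)(1-a)^{2/p}.
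\]
Suppose $a<1$. Since $1-a^{2/p}\le1-a$, it follows that
$\sigma\ge S_\eps(Y)(1-a_0)^{2/p-1}$. This contradicts Lemma~\ref{level} if $\tau_0$ and
$\eps$ are small. So $a=1$, and $u$ is a minimizer.
\end{proof}

Now let $X,Y$ be covers of $M$, and let $\pi:X\to Y$ be a Riemannian covering with more than
one sheet. For $\xt\in X$ we define
\[
\ell_\pi(\xt)=\min\{d(\xt,x'):\ \pi(x')=\pi(\xt),\ x'\ne\xt\}.
\]
By path lifting, $\ell_\pi$ is $2$-Lipschitz. If $\ell_\pi(\xt)\ge L$, then $\pi$ maps
$B(\xt,L/2)$ bijectively onto $B(\pi(\xt),L/2)$. Surjectivity follows by lifting paths.
For injectivity, suppose that $y\neq y'$ lie in $B(\xt,L/2)$ and have the same image. Project a
shortest path from $y'$ to $\xt$, and lift it starting from $y$. It ends at a point $x'\ne\xt$ of
the fibre of $\xt$ with $d(\xt,x')<L$, which is impossible.

The next two lemmas show that $\ell_\pi$ governs the difference between the energy levels on $X$ and on $Y$.

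\begin{lemma}[lifting]\label{lower}
Let $L>\delta>0$, and let $\eps$ be small, depending on $L$ and $\delta$. If $\ell_\pi(\xt)\ge L$, then
every $u\in H^1(Y)$ centred at $x=\pi(\xt)$ satisfies
\[
R(u,Y)\ge S_\eps(X)-e^{-(L-\delta)/\eps}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_\eps(\{x\})$. We may assume $\sigma\le S_\eps(X)=S_0+o(1)$, since otherwise there is nothing
to prove. By Theorem~\ref{exist} we may then take $u$ to be a minimizer in $V(\{x\})$. Fix
$\kappa\in(0,1)$ and $r<L/2$ with $2\kappa r>L-\delta$, and then $\eta\in(0,a_0)$ with
$4\eta^{1-2/p}\le1-\kappa^2$. Let $\rho$ be given by Lemma~\ref{conc}.

\smallskip
\noindent\emph{Step 1).} We show that $u$ decays exponentially. Let $\varphi\in H^1(Y)$ vanish on $B(x,(\rho+2)\eps)$.
On $B(x,(\rho+1)\eps)$ we have $m_{u+t\varphi}=m_u$. Outside this ball, $m_{u+t\varphi}<a_0$ for small $|t|$.
So $u+t\varphi$ is still centred at $x$, and minimality gives
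\begin{equation}\label{EL}
\int_Y(\eps^2\nabla u\cdot\nabla\varphi+u\varphi)\,d\nu=\sigma\int_Yu^{p-1}\varphi\,d\nu .
\end{equation}
Let $d=d(\cdot,x)$ and $\psi=\zeta\,e^{\kappa\min\{d,L\}/\eps}$. Here $\zeta$ is a cutoff function that
vanishes on $B(x,(\rho+2)\eps)$, equals $1$ outside $B(x,(\rho+3)\eps)$, and satisfies $\eps|\nabla\zeta|\le1$.
Choosing $\varphi=\psi^2u$ in \eqref{EL}, we get
\[
Q(\psi u)=\sigma\int_Yu^{p-2}(\psi u)^2\,d\nu+\eps^2\int_Y|\nabla\psi|^2u^2\,d\nu .
\]
By H\"older's inequality and $\sigma\le2S_\eps(Y)$, the first term on the right is at most
$2\eta^{1-2/p}Q(\psi u)$. Outside $B(x,(\rho+3)\eps)$ we have $\eps|\nabla\psi|\le\kappa\psi$, and inside it
$\eps|\nabla\psi|\le2e^{\rho+3}$. So the second term is at most $\kappa^2Q(\psi u)+C$.
By the choice of $\eta$ it follows that $Q(\psi u)\le C$, and therefore
\begin{equation}\label{decay}
\int_{Y\setminus B(x,r)}u^2\,d\nu+\|u\|^2_{L^p(Y\setminus B(x,r))}\le Ce^{-2\kappa r/\eps}.
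\end{equation}

\smallskip
\noindent\emph{Step 2).} Take $\chi_1^2+\chi_2^2=1$, with Lipschitz constants independent of $\eps$, such that
$\chi_1=1$ on $B(x,r)$ and $\chi_1$ has compact support in $B(x,L/2)$. The function $\chi_1u$ lifts to
$B(\xt,L/2)$ with the same integrals. By \eqref{ims} and \eqref{decay},
\[
S_\eps(X)\bigl(1-Ce^{-2\kappa r/\eps}\bigr)\le S_\eps(X)\|\chi_1u\|_p^2\le Q(\chi_1u)\le\sigma+Ce^{-2\kappa r/\eps}.
\]
Since $2\kappa r>L-\delta$, the claim follows.
\end{proof}

\begin{lemma}[pushing down]\label{upper}
Let $L,\delta>0$, and let $\eps$ be small, depending on $L$ and $\delta$. Assume that $R(\cdot,X)$ has an absolute
minimizer $w$ centred at a point $\xt$ with $\ell_\pi(\xt)\le L$. Then there is $u\in H^1(Y)$,
centred within $O(\eps)$ of $x=\pi(\xt)$, such that
\[
R(u,Y)\le S_\eps(X)-e^{-(L+\delta)/\eps}.
\]
\end{lemma}

\begin{proof}
Write $S=S_\eps(X)$. We take $w\geq0$ and $\|w\|_p=1$, so that $-\eps^2\Delta w+w=Sw^{p-1}$.
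Fix $\kappa>1$ with $\kappa L<L+\delta$. By Lemma~\ref{conc} and \eqref{reg}, for large $\rho$ and small $\eps$,
\begin{equation}\label{out}
Sw^{p-2}\le\tfrac12\quad\text{outside }B(\xt,\rho\eps),\qquad
\int_{X\setminus B(\xt,\rho\eps)}w^p\,d\nu<a_0 .
\end{equation}

\smallskip
\noindent\emph{Step 1).} We bound $w$ from below. Let $d=d(\cdot,\xt)$ and $z=e^{-\kappa d/\eps}$.
The Ricci curvature of $X$ is at least $-(n-1)k^2$ for some $k>0$ depending only on $M$. By the
comparison theorems \cite[Chapter I]{SY}, balls grow at most exponentially, so $z\in H^1(X)$.
Moreover, $\Delta d\le(n-1)(1/d+k)$ in the sense of distributions. Hence, if $\rho$ is large and $\eps$ is small,
\[
\eps^2\Delta z\ge\bigl(\kappa^2-\kappa(n-1)(\eps/d+k\eps)\bigr)z\ge z\qquad\text{where }d>\rho\eps/2 .
\]
On the other hand $\eps^2\Delta w\le w$, and $w\ge c_\rho\ge c_\rho z$ on $B(\xt,\rho\eps)$ by \eqref{reg}.
Testing with $(c_\rho z-w)^+$, we conclude that
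\begin{equation}\label{below}
w\ge c_\rho\,e^{-\kappa d/\eps}\qquad\text{on $X$}.
\end{equation}

\smallskip
\noindent\emph{Step 2).} Define
\[
u(y)=\max\{w(\yt):\ \pi(\yt)=y\},\qquad y\in Y .
\]
Since $w$ is positive and vanishes at infinity, $u$ is locally the maximum of finitely many
$C^1$ functions. Let $F\subset X$ be a measurable set meeting each fibre exactly once, at a point where the
maximum is attained. (Over each evenly covered ball, number the sheets and take the first one that attains it.)
Two Lipschitz functions have the same gradient almost everywhere on the set where they coincide. Therefore
\[
Q(u,Y)=S-A,\qquad \|u\|_p^p=1-\int_{X\setminus F}w^p\,d\nu,\qquad\text{where }A=Q(w,X\setminus F).
\]
If $\yt\notin F$, another point $y'$ of its fibre has $w(y')\ge w(\yt)$. For small $\eps$ these two points cannot
both lie in $B(\xt,\rho\eps)$, so \eqref{out} gives $Sw^{p-2}\le1/2$ on $X\setminus F$. Thus
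$\|u\|_p^p\ge1-A/(2S)$. Since $\|u\|_p\le1$ and $A\le S$, we obtain
\begin{equation}\label{gain}
R(u,Y)\le\frac{S-A}{1-A/(2S)}\le S-\frac A2 .
\end{equation}

To estimate $A$, let $x'\ne\xt$ be a point of the fibre of $\xt$ with $d(\xt,x')\le L$, and let $y_1$ be the
midpoint of a shortest path between them. Project the half of this path from $x'$ to $y_1$, and lift it starting
from $\xt$. It ends at a point $y_2\ne y_1$ with $\pi(y_2)=\pi(y_1)$, and both $y_1$ and $y_2$ lie within $L/2$ of $\xt$.
So every point of $B(\pi(y_1),\eps)$ has two preimages within $L/2+\eps$ of $\xt$, and at least one of them
is not in $F$. By \eqref{below},
\[
A\ge\int_{X\setminus F}w^2\,d\nu\ge c\,e^{-\kappa L/\eps}\ge2e^{-(L+\delta)/\eps}.
\]
Together with \eqref{gain}, this is the required inequality.

Finally, $m_u(x)\ge m_w(\xt)\ge a_0$, while \eqref{out} gives $m_u<a_0$ outside $B(x,(\rho+1)\eps)$.
So all centres of $u$ lie in that ball.
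\end{proof}

\section{Concentrating solutions}

From now on $D$ is a compact subset of $M$. We first combine the two comparison lemmas. We then check
that the constraint is inactive when the centre stays in the interior of $D$.

\begin{lemma}\label{compare}
Let $\pi:X\to M$ be a cover with more than one sheet, and let $\yt\in X$ be such that $\pi(\yt)$ is interior to $D$. Assume that,
for small $\eps$, $R(\cdot,X)$ has absolute minimizers centred at points that converge to $\yt$.
Then, for every $\delta>0$ and all small $\eps$, problem \eqref{minp} has a minimizer, and
\begin{equation}\label{up}
\sigma_\eps(D)\le S_\eps(X)-e^{-(\ell_\pi(\yt)+\delta)/\eps}.
\end{equation}
If, along a sequence $\eps\to0$, minimizers of \eqref{minp} are centred at $\pi(\xt_\eps)$ and
$\xt_\eps\to\xt$, then $\ell_\pi(\xt)\le\ell_\pi(\yt)$.
\end{lemma}

\begin{proof}
Since $\ell_\pi$ is continuous, Lemma~\ref{upper} provides a function in $V(D)$ that proves \eqref{up}.
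By Lemma~\ref{level}, Theorem~\ref{exist} then applies. For small $\delta$, Lemma~\ref{lower} gives, along the sequence,
\begin{equation}\label{down}
\sigma_\eps(D)\ge S_\eps(X)-e^{-(\ell_\pi(\xt)-\delta)/\eps}.
\end{equation}
Hence $\ell_\pi(\xt)\le\ell_\pi(\yt)+2\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{lemma}\label{inactive}
Let $u_\eps$ be minimizers of \eqref{minp}, with $\sigma_\eps(D)\le S_0+o(1)$. Assume that they are centred at points $x_\eps$
that stay in a compact subset of the interior of $D$. Then, for small $\eps$, $u_\eps$ is a local
minimizer of $R$ in $H^1(M)$, and a multiple of it is a positive solution of \eqref{eq}. Its maximum
points lie within $O(\eps)$ of $x_\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{conc} with $\eta=a_0/2$, we have $m_{u_\eps}\le a_0/2$ outside $D$, while $m_{u_\eps}(x_\eps)\ge a_0$.
This gap persists under perturbations that are small in $L^p$, so $V(D)$ contains an $H^1$ neighbourhood of $u_\eps$.
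Thus $u_\eps$ is a local minimizer of $R$, and it solves $-\eps^2\Delta u+u=\sigma_\eps(D)u^{p-1}$. The remaining claims follow
from \eqref{reg}.
\end{proof}

We can now treat locally homogeneous manifolds. For the universal covering $\pi:\Mt\to M$ we have
$\ell_\pi=\ell\circ\pi$. Since $\Mt$ is homogeneous, $S_\eps(\Mt)=\sigma_\eps(\{\yt\})$ for every $\yt\in\Mt$. By
Theorem~\ref{exist}, for small $\eps$,
\begin{equation}\label{hom}
\text{$R(\cdot,\Mt)$ has an absolute minimizer centred at any prescribed point.}
\end{equation}

\begin{theorem}\label{teo1}
Let $M$ be locally homogeneous and not simply connected. Let $D\subset M$ be a nonempty compact set such that
$\ell|_D$ attains its minimum only at interior points of $D$. Then, for small $\eps$, problem \eqref{minp} has minimizers.
They are local minimizers of $R$ and multiples of positive solutions of \eqref{eq}. As $\eps\to0$,
their maximum points approach the set of minimum points of $\ell|_D$, and
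\begin{equation}\label{rate}
\eps\log\bigl(S_\eps(\Mt)-\sigma_\eps(D)\bigr)\to-\min_D\ell .
\end{equation}
In particular, for $D=M$, the maximum points of least energy solutions approach the union of the systoles.
\end{theorem}

\begin{proof}
By \eqref{hom} we can apply Lemma~\ref{compare} with $X=\Mt$ and with $\yt$ lying over a minimum point of $\ell|_D$.
So minimizers exist, and every limit of their centres minimizes $\ell|_D$. Such limits form a subset of a compact set
in the interior of $D$, and Lemma~\ref{inactive} applies. Formula \eqref{rate} follows from \eqref{up} and from Lemma~\ref{lower} with
$L=\min_D\ell$.
\end{proof}

Now let $M=\Hn/\Gamma$ be hyperbolic, and let $\gamma$ be a primitive closed geodesic, parametrized by arc length,
of length $|\gamma|$. Choose a lift $c:\R\to\Hn$ of $\gamma$, and let $g\in\Gamma$ be the element with
$gc(t)=c(t+|\gamma|)$. We consider the cover
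\[
\pi_\gamma:X_\gamma=\Hn/\langle g\rangle\to M ,
\]
and we denote by $\tilde\gamma(t)$ the image of $c(t)$ in $X_\gamma$. The function defined in the Introduction is
\[
\ell_\gamma(t)=\ell_{\pi_\gamma}(\tilde\gamma(t))=\min_{h\in\Gamma\setminus\langle g\rangle}d\bigl(c(t),hc(t)\bigr).
\]
We use two standard facts \cite{Ra}. First, the elements of $\Gamma$ fixing an endpoint of $c$ are the powers of $g$. Second,
if $y\in\Hn$ has distance $s$ from $c$ and $j\ne0$, then
\begin{equation}\label{disp}
\cosh d(y,g^jy)\ge\cosh|\gamma|+(\cosh|\gamma|-1)\sinh^2s .
\end{equation}

\begin{lemma}\label{cyl}
The periodic function $\ell_\gamma$ has finitely many local minimum points in each period, and they are strict. Moreover,
for every $t$ and all small $\eps$, $R(\cdot,X_\gamma)$ has an absolute minimizer centred at a point that
converges to $\tilde\gamma(t)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
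In the hyperboloid model $c(t)=e^ta+e^{-t}b$, where $a,b$ are future null vectors. Thus
\[
\cosh d(c(t),hc(t))=-\langle c(t),hc(t)\rangle=\alpha e^{2t}+\beta+\alpha'e^{-2t},
\]
with $\alpha=-\langle a,ha\rangle$ and $\alpha'=-\langle b,hb\rangle$. If $h\notin\langle g\rangle$, then $h$ fixes neither
endpoint of $c$, so $\alpha,\alpha'>0$ and this function is strictly convex. On a bounded interval, $\cosh\ell_\gamma$
is the minimum of finitely many such functions. A local minimum point of $\ell_\gamma$ is the unique minimum point of each of
the functions that attain the minimum there. This proves the first claim.

For the second, fix $s>0$, and let $T\subset X_\gamma$ be the compact tube of radius $s$ about $\tilde\gamma$.
Consider the covering $\pi:\Hn\to X_\gamma$. We have $\ell_\pi=|\gamma|$ on $c$. By \eqref{disp}, there is $\delta>0$ such that
$\ell_\pi\ge|\gamma|+3\delta$ over the complement of $T$. Lemma~\ref{upper} and \eqref{hom} give
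\[
S_\eps(X_\gamma)\le S_\eps(\Hn)-e^{-(|\gamma|+\delta)/\eps}.
\]
On the other hand, by Lemma~\ref{lower}, every $u$ centred outside $T$ satisfies
\[
R(u,X_\gamma)\ge S_\eps(\Hn)-e^{-(|\gamma|+2\delta)/\eps}.
\]
Hence $S_\eps(X_\gamma)=\sigma_\eps(T)$ for small $\eps$, and this level is attained by Theorem~\ref{exist}.
Since $s$ is arbitrary, there are minimizers whose centres approach $\tilde\gamma$. The translations of $\Hn$ along $c$ commute with $g$,
so they induce isometries of $X_\gamma$ that act transitively on $\tilde\gamma$. Using them, we can move the point of
$\tilde\gamma$ nearest to the centre to $\tilde\gamma(t)$.
\end{proof}

The shortest loops at a point have length at most $2\operatorname{diam}M$, and there are finitely many closed geodesics of
bounded length. So Lemma~\ref{cyl} shows that $M$ has finitely many pinning points.

\begin{theorem}\label{teo2}
Let $M$ be a closed hyperbolic manifold.
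\begin{itemize}
\item[(i)] Let $x_*$ be a limit of maximum points of least energy solutions of \eqref{eq}, along a sequence $\eps\to0$.
Then $x_*$ lies on a systole. For every systole $\gamma$ with $\gamma(t_*)=x_*$, we have
\[
\ell_\gamma(t_*)=\min_t\ell_\gamma(t).
\]
In particular, $x_*$ is a pinning point. If $M$ is an orientable surface, then also
$\ell_\gamma(t_*)\le\min_t\ell_{\gamma'}(t)$ for every other systole $\gamma'$.
\item[(ii)] Let $x_0$ be a pinning point, and let $D$ be a sufficiently small closed ball about $x_0$. Then, for small $\eps$,
problem \eqref{minp} has minimizers. They are local minimizers of $R$ and multiples of positive solutions of \eqref{eq}.
Their centres and their maximum points converge to $x_0$ as $\eps\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{teo1}, $x_*$ lies on a systole $\gamma$. By Lemma~\ref{inactive}, the centres of the solutions also converge to
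$x_*$, so they have lifts to $X_\gamma$ that converge to $\tilde\gamma(t_*)$. By Lemma~\ref{cyl}, we can apply Lemma~\ref{compare} with $D=M$,
$X=X_\gamma$ and $\yt=\tilde\gamma(t)$, for any $t$. This gives $\ell_\gamma(t_*)\le\ell_\gamma(t)$. The shortest noncontractible loops at $x_*$
have length $\sys(M)$, so they are systoles, and $x_*$ is a pinning point.

On an orientable surface, $X_\gamma$ and $X_{\gamma'}$ are isometric, so $S_\eps(X_\gamma)=S_\eps(X_{\gamma'})$. The last claim
follows from \eqref{down} for $X_\gamma$ and \eqref{up} for $X_{\gamma'}$.

(ii) Let $\gamma_1,\dots,\gamma_k$ be the shortest noncontractible loops at $x_0$. They are primitive closed geodesics, and we parametrize them so that
$\gamma_i(0)=x_0$. Fix a lift $\xt_0$ of $x_0$, and let $g_i\in\Gamma$ be the corresponding elements, whose axes pass through $\xt_0$.
Near $\xt_0$, the lift of $\ell$ equals $\min_id(\xt,g_i\xt)$. By \eqref{disp} and Lemma~\ref{cyl}, if the radius
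$s$ of $D$ is small, then
\begin{gather}
x\in D,\quad\ell(x)\le\ell(x_0)\quad\Longrightarrow\quad x=\gamma_i(t)\ \text{ for some $i$ and some $|t|\le s$},\label{g1}\\
\ell_{\gamma_i}(t)>\ell_{\gamma_i}(0)\qquad\text{for every $i$ and for $0<|t|\le s$}.\label{g2}
\end{gather}
Apply Lemma~\ref{compare} with $X=\Hn$ and $\yt=\xt_0$. It shows that minimizers exist, that $\sigma_\eps(D)\le S_0+o(1)$, and that every limit $x\in D$ of their
centres satisfies $\ell(x)\le\ell(x_0)$. By \eqref{g1}, $x=\gamma_i(t)$ with $|t|\le s$. Apply Lemma~\ref{compare} again, now with
$X=X_{\gamma_i}$ and $\yt=\tilde\gamma_i(0)$. It gives $\ell_{\gamma_i}(t)\le\ell_{\gamma_i}(0)$, so $t=0$ by \eqref{g2}.
Hence all centres converge to $x_0$, and Lemma~\ref{inactive} concludes the proof.
\end{proof}

Finally we turn to the problem with prescribed mass. Here the integrals refer to the Riemannian measure, and
\[
E(u)=\frac12\int_M|\nabla u|^2-\frac1p\int_M|u|^p,\qquad
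H^1_\mu=\Bigl\{u\in H^1(M,\mathbb C):\int_M|u|^2=\mu\Bigr\}.
\]
A set of standing waves of $i\partial_t\psi=-\Delta\psi-|\psi|^{p-2}\psi$ is \emph{orbitally stable} if
solutions starting close enough to it remain, as long as they exist, as close to it as we wish in $H^1$.
By solutions we mean those that are continuous in $H^1$ and conserve mass and energy.

\begin{corollary}\label{cor}
Let $M$ be hyperbolic and $2<p<2+4/n$. As $\mu\to\infty$, the limits of the maximum points of positive minimizers of $E$ on $H^1_\mu$
satisfy the conclusions of Theorem~\ref{teo2}(i). Moreover, for every pinning point $x_0$ and every large $\mu$, there is
a nonempty, compact, orbitally stable set of local minimizers of $E$ on $H^1_\mu$. The maximum points of their moduli converge to $x_0$ as $\mu\to\infty$.
\end{corollary}

\begin{proof}
Let $D$ be as in Theorem~\ref{teo2}(ii), and let $B$ be the concentric ball of half the radius. Let $W$ be either the whole of $H^1$ or
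the cone
\begin{equation}\label{cone}
\Bigl\{u:\ \int_B|u|^p\ge\frac12\int_M|u|^p\Bigr\}.
\end{equation}
Since $p<2+4/n$, the Gagliardo--Nirenberg inequality shows that $E$ is coercive on $H^1_\mu$. Since $M$ is compact, minimizing
sequences in $W\cap H^1_\mu$ are precompact in $H^1$. Let $\mathcal G$ be the compact set of minimizers. If $u\in\mathcal G$, then also
$|u|\in\mathcal G$.

Take $u\in\mathcal G$ with $u\ge0$, and define $\lambda$ by $\lambda\mu=\int u^p-\int|\nabla u|^2$. Testing with multiples of a fixed function
supported in $B$, we find $\lambda\mu\ge-2E(u)\ge c\mu^{p/2}-C\mu$. So $\lambda\to\infty$ as $\mu\to\infty$. Following \cite{DST}, let
$J(v)=E(v)+\frac\lambda2\int v^2$. Every nonzero real $v\in W$ has a multiple in $W\cap H^1_\mu$, and therefore
\[
\max_{t>0}J(tu)=J(u)\le\max_{t>0}J(tv).
\]
The right-hand side is an increasing function of $R(v,M)$, computed with $\eps=\lambda^{-1/2}$. So $u$ minimizes $R$ on $W$.
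When $W=H^1$, this proves the first claim.

Now let $W$ be the cone \eqref{cone}. By Lemma~\ref{conc}, for small $\eps$ the minimizers of \eqref{minp} satisfy the inequality in \eqref{cone}
strictly. By the same lemma, a function in $W$ with $R\le\sigma_\eps(D)$ is centred within $O(\eps)$ of $B$, and so it belongs to $V(D)$.
Hence $R$ has the same minimizers on $W$ and on $V(D)$. It follows that $\mathcal G$ lies in the interior of $W$, consists of local
minimizers, and concentrates at $x_0$.

Stability follows by the argument of Cazenave and Lions \cite{CL}. If it failed, there would be solutions $\psi_k$ with
$\operatorname{dist}(\psi_k(0),\mathcal G)\to0$, and times $t_k$ with $\operatorname{dist}(\psi_k(t_k),\mathcal G)=\delta$. Here $\delta>0$ can be taken
so small that $\psi_k(t_k)\in W$. After normalization of the mass, $\psi_k(t_k)$ would be a minimizing sequence in $W\cap H^1_\mu$
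with no subsequence converging to a point of $\mathcal G$, a contradiction.
\end{proof}

\section{A few examples}

\begin{example}
Let $M$ be a closed orientable hyperbolic surface, and let $\gamma$ be a simple closed geodesic with $\sinh(|\gamma|/2)<1$.
By the collar theorem \cite[Chapter 4]{Bu}, $\gamma$ has an embedded collar of half-width $\omega$, where
$\sinh\omega\,\sinh(|\gamma|/2)=1$, and distinct geodesics of this kind are disjoint. A loop based on $\gamma$ that is not homotopic
to a power of $\gamma$ must leave the collar. Hence $\ell_\gamma\ge2\omega>|\gamma|$, and every local minimum point of $\ell_\gamma$
gives a pinning point.

So a surface with $k$ such geodesics has at least $k$ distinct locally minimizing solutions for small $\eps$, and $k$ can be as large as
$3\,\mathrm{genus}(M)-3$. If the $k$ lengths are distinct, Theorem~\ref{teo1} shows that at least $k-1$ of
these solutions do not have least energy. The short geodesics thus play the role of the bounded edges in \cite{AST}.
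\end{example}

\begin{example}
On the Bolza surface (see \cite{Sc}), the twelve systoles form a triangulation by sixteen equilateral triangles with
angles $\pi/4$, whose vertices are the six Weierstrass points. On each systole we have $\ell_\gamma\ge\sys(M)$, with equality exactly where
another systole passes. By Theorem~\ref{teo2}, least energy solutions can concentrate only at the Weierstrass points, and
each of these six points is a pinning point.
\end{example}

\begin{example}
Let $M$ be the flat Klein bottle obtained as the quotient of $\R^2$ by the maps $(x,y)\mapsto(x+a,-y)$ and $(x,y)\mapsto(x,y+b)$, with $0<a<b$. Then
\[
\ell(x,y)=\min\Bigl\{\sqrt{a^2+4\operatorname{dist}(y,\tfrac b2\mathbb Z)^2},\ 2a,\ b\Bigr\}.
\]
By Theorem~\ref{teo1}, least energy solutions concentrate on the one-sided geodesics $y=0$ and $y=b/2$.
No further selection is possible here, because the isometries of $M$ act transitively on the union of these two curves.
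\end{example}

\begin{example}
Let $(M,g)$ be hyperbolic, and let $(N,h)$ be a closed manifold of constant scalar curvature $s_h>0$. Set $m=\dim(M\times N)$.
For conformal factors that depend only on the point of $M$, the Yamabe equation for $g+t^2h$ reduces after a rescaling to \eqref{eq}, with
\[
p=\frac{2m}{m-2}<2^*,\qquad
\eps^2=\frac{4(m-1)}{(m-2)\bigl(t^{-2}s_h-n(n-1)\bigr)}
\]
(see \cite{Pe}). Hence, for small $t$ and for every pinning point $x_0$, the conformal class of $g+t^2h$ contains a metric of constant scalar
curvature whose volume concentrates on $\{x_0\}\times N$ as $t\to0$.
\end{example}

\end{document}
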